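# Patterns on near-geodesics outside the flat cone in first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquet proved that first-passage geodesics on $\mathbb Z^d$ cross every valid local pattern linearly often, provided the edges of minimal weight are subcritical. We remove this hypothesis. In every dimension, with no moment assumption and allowing infinite weights, the conclusion holds in each direction where the time constant exceeds its trivial lower bound. This condition is sharp. The conclusion also extends to all paths whose time is within a small linear error of optimal. As a consequence we determine the equality case of the van den Berg–Kesten comparison principle. The main new ingredient is that the limit shape has no corner at the boundary of its percolation facet, in any dimension.

## 1. Results

### Setting

Fix $d\ge2$. Write $|\cdot|$ for the $\ell^1$ norm and $B(z,r)$ for the closed $\ell^1$ ball in $\mathbb Z^d$. The edges carry i.i.d. weights $\omega_e$ with law $F$ on $[0,\infty]$. **All laws are assumed to satisfy $F([0,\infty))>p_c$**, where $p_c$ is the bond percolation threshold. Put
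$$a=\min\operatorname{supp}F,\qquad b=\max\operatorname{supp}F\in[0,\infty].$$
We only consider configurations with weights in $[a,b]$.

Paths are self-avoiding. Let $T(\pi)=\sum_{e\in\pi}\omega_e$ and $t(y,z)=\inf_{\pi:y\to z}T(\pi)$. The time constant $\mu$, recalled in Section 2, satisfies $\mu(x)\ge a|x|$. Call $x\in\mathbb R^d$ **flat** if $\mu(x)=a|x|$.

A **pattern** consists of a lattice box $\Lambda$, two distinct boundary vertices $u,v$ of $\Lambda$, and an event $A$ depending on the weights in $\Lambda$. An outer normal at $u$ is a vector $\alpha\in\{\pm e_1,\dots,\pm e_d\}$ with $u+\alpha\notin\Lambda$. As in [J2], the pattern is **valid** if:

- $\mathbb P(A)>0$;
- on $A$, some path from $u$ to $v$ in $\Lambda$ has finite time;
- either $b=\infty$, or there are outer normals $\alpha$ at $u$ and $\beta$ at $v$ with $\alpha\ne\beta$.

A path $\pi$ **crosses the pattern** in $z+\Lambda$ if the translate of $A$ by $z$ occurs and $\pi$ has a subpath in $z+\Lambda$ with endpoints $z+u$ and $z+v$. Let $N(\pi)$ be the number of such $z$.

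### Previous results

The law $F$ is called *useful* if $F(\{a\})<p_c$ when $a=0$, and $F(\{a\})<\vec p_c$ when $a>0$. Here $\vec p_c$ is the oriented percolation threshold.

For useful $F$, Jacquet [J1, J2], extending [BK, AV], proved that every finite-time geodesic from $0$ to $x$ has $N\ge c|x|$, outside an event of probability $Ce^{-c|x|}$.

Write $\tilde F\preceq F$ if there is a coupling of $\tau\sim F$ and $\tilde\tau\sim\tilde F$ with $\mathbb E[\tilde\tau\mid\tau]\le\tau$. Van den Berg and Kesten [BK] proved that $\tilde F\preceq F$ and $\tilde F\neq F$ imply a strict inequality of time constants, for useful $F$ with finite mean. The moment assumption was removed in [J2].

For $a>0$ and $F(\{a\})\ge\vec p_c$, nonzero flat vectors exist, a phenomenon found by Durrett and Liggett [DL]. This case is explicitly left aside in [J2]. For $d=2$ and finite weights, Marchand [M] identified the flat vectors with the oriented percolation cone and proved the strict inequality without the condition involving $\vec p_c$. Auffinger and Damron [AD] proved differentiability of the planar limit shape at the edge of that cone. The recent differentiability theorems [O, JRS] are also planar. To my knowledge, neither Marchand's strict inequality nor the theorem of [AD] was known for $d\ge3$.

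### New results

**Theorem 1.** Fix a valid pattern and $\varepsilon>0$. There are $c,C>0$ such that, for every $x\in\mathbb Z^d$ with $\mu(x)\ge(a+\varepsilon)|x|$,
$$\mathbb P\Big(\exists\,\pi:0\to x\ \text{ with }\ T(\pi)\le t(0,x)+c|x|<\infty\ \text{ and }\ N(\pi)<c|x|\Big)\le Ce^{-c|x|}.$$

For useful $F$, there is an $\varepsilon>0$ for which every $x$ satisfies the hypothesis, by [BK, Lemma 5.5] applied to truncated weights. So Theorem 1 contains the main theorems of [J1, J2]. The restriction to non-flat directions is necessary (Proposition 9).

**Theorem 2.** If $y\ne0$ is flat, then $\mu(y+w)=a|y+w|+o(|w|)$ as $w\to0$. In particular, $\mu$ is differentiable at every flat point with no zero coordinate.

**Theorem 3.** Let $\tilde F\preceq F$ and $\tilde F\ne F$, and put $\tilde a=\min\operatorname{supp}\tilde F$. For every $x\in\mathbb R^d$,
$$\tilde\mu(x)<\mu(x)\quad\Longleftrightarrow\quad \mu(x)>\tilde a|x|.$$

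**Corollary 4.** In every dimension $d\geq 2$:

1. If $F(\{0\})<p_c$, $\tilde F\preceq F$ and $\tilde F\ne F$, then $\tilde\mu(e_1)<\mu(e_1)$. In particular, the axial time constant of the chemical distance in bond percolation is strictly decreasing on $(p_c,1]$.
2. If $a>0$ and $\vec p_c\le F(\{a\})<1$, the limit shape $\{\mu\le1\}$ is not a polytope.

### Method

The local modification method of [BK] needs pieces of the geodesic that can be sped up. For a non-useful law, a geodesic in a non-flat direction might consist of long monotone stretches of minimal edges, pointing into different orthants. Such stretches cannot be sped up. Theorem 2 rules this out. Its proof is a slab-by-slab interpolation, in the spirit of the proof that the edge speed of oriented percolation is strictly increasing [D].

We then charge a small penalty for each crossing of the pattern, and show by a first-moment argument that this raises the time constant. Penalized paths, with an infinite penalty, appear in [AV, J2].

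## 2. Preliminaries

Let $\mathcal C$ be the infinite cluster of finite-weight edges. Let $z^*$ be the vertex of $\mathcal C$ closest to $z$, with lexicographic tie-breaking. For $a<W<\infty$, let $T_W,t_W,\mu_W$ refer to the weights $\omega_e\wedge W$. We use the following published results.

**(F1)** There is a seminorm $\mu$, invariant under lattice symmetries, such that $(t(0^*,z^*)-\mu(z))/|z|\to0$ in probability as $|z|\to\infty$. It is a norm if $F(\{0\})<p_c$ and vanishes otherwise [CT, Theorems 1–4]. With $M=\mu(e_1)$, symmetry and convexity give $M\|w\|_\infty\le\mu(w)\le M|w|$.

**(F2)** In supercritical bond percolation, the radius of a finite cluster and the distance from $0$ to the infinite cluster have exponential tails. For $l\ge C|z|$, the probability that the chemical distance from $0$ to $z$ lies in $[l,\infty)$ is at most $Ce^{-cl}$. See [AP] and [CT, Section 1.3].

**(F3)** The time constant is continuous under weak convergence of laws on $[0,\infty]$, uniformly on the unit sphere [GMPT, Theorem 1.2]. In particular, $\mu_W\uparrow\mu$ uniformly there.

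**(F4)** Given $\eta>0$, bond percolation with parameter close enough to $1$ has the following two properties.

- The probability that the chemical distance from $0$ to $z$ lies in $[(1+\eta)|z|,\infty)$ is at most $Ce^{-c|z|}$ [GM, Theorem 1.4].
- The probability that some lattice path from $0$ reaches distance $r$ without meeting the infinite cluster is at most $Ce^{-cr}$. This is the standard Peierls estimate for shells [K, Section 2].

### Penalized times

Fix a valid pattern. Let $\lambda$ be the number of vertices of $\Lambda$ and $\Delta$ its $\ell^1$ diameter. For $h\in[0,1]$ put
$$H(\pi)=T_W(\pi)+hN(\pi),\qquad \rho(y,z)=\inf_{\pi:y\to z}H(\pi).$$
The count $N$ always refers to the untruncated weights. A minimizer is called **optimal**.

If $\pi$ is cut into consecutive subpaths $\pi_i$, then $H(\pi)\ge\sum_iH(\pi_i)$. Also,
$$\rho(x,z)\le\rho(x,y)+\rho(y,z)+h\lambda,\qquad \rho(y,z)\le\big((W\wedge b)+1\big)|y-z|+h.\tag{1}$$
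For the first inequality, follow a path from $x$ to $y$ until it first meets a path from $y$ to $z$, and then follow the latter. Any new crossing is in a translate of $\Lambda$ containing the junction. The second inequality holds because $N(\pi)$ is at most the number of vertices of $\pi$.

Kingman's theorem for $\rho+h\lambda$, together with the deterministic bound in (1), gives a seminorm $\nu=\nu_{W,h}\ge\mu_W$ such that
$$(\rho(0,z)-\nu(z))/|z|\to0\quad\text{a.s. and in }L^1.\tag{2}$$
If $\nu$ is a norm, it follows that optimal paths exist almost surely. By (1), (2), translation invariance and approximation by a finite net, for every fixed $J$,
$$\max_{y,z\in B(0,JL)}|\rho(y,z)-\nu(z-y)|/L\to0\quad\text{in probability as }L\to\infty.\tag{3}$$

For an integer $L$, define the **$L$-skeleton** $z_0,\dots,z_k$ of a path from $0$ to $x$ as follows. Start with $z_0=0$. As long as $x\notin B(z_i,L)$, let $z_{i+1}$ be the last vertex of the path in $B(z_i,L)$. The steps $w_i=z_i-z_{i-1}$ have norm $L$, the points $z_i$ are at mutual distance at least $L$, and $|x-z_k|\le L$.

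**Lemma 5.** Suppose $\nu$ is a norm, and let $\epsilon>0$.

1. Call a step *fast* if $\rho(z_{i-1},z_i)<\nu(w_i)-\epsilon L$. For all large $L$ and all $k\ge1$, the probability that some path from $0$ has a $k$-step skeleton with more than $\epsilon k$ fast steps is at most $e^{-k}$.
2. There are $c,C>0$ such that $\mathbb P(\rho(0,z)<(1-\epsilon)\nu(z))\le Ce^{-c|z|}$ for all $z$.

*Proof.* Choose constants with $0<\nu_-|w|\le\nu(w)\le\nu_+|w|$ for $w\neq0$, and put $J=\lceil\nu_+/\nu_-\rceil$. Call $z$ bad if some path in $B(z,JL)$, from $z$ to some $z'$, has $H<\nu(z'-z)-\epsilon L$. If $z$ is not bad, every path from $z$ leaving this ball has $H\ge\nu_+L-\epsilon L$. Hence a fast step starts at a bad vertex.

Tile $\mathbb Z^d$ by cubes of side $L$, and call a cube bad if it contains a bad vertex. By (3), this has probability $q_L\to0$. For $L\geq\Delta$, it depends only on edges within distance $(J+1)L$ of the cube.

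There are at most $3^{dk}$ possible sequences of cubes containing $z_0,\dots,z_{k-1}$. Each cube contains a bounded number of skeleton points, since these are $L$-separated. So more than $\epsilon k$ fast steps yield at least $\epsilon k/C$ bad cubes of the sequence that depend on disjoint sets of edges, where $C=C(d,J)$. The probability of this is at most $3^{dk}2^kq_L^{\epsilon k/C}$, which proves part 1.

For part 2, apply part 1 with a smaller $\epsilon'$. Outside an event of probability $Ce^{-|z|/L}$, every path from $0$ to $z$ satisfies
$$H(\pi)\ge\sum_i\nu(w_i)-\epsilon'(1+\nu_+)kL\ge\Big(1-\frac{\epsilon'(1+\nu_+)}{\nu_-}\Big)\sum_i\nu(w_i).$$
Finally, $\sum_i\nu(w_i)\ge\nu(z)-\nu_+L$. ∎

## 3. Proof of Theorem 2

Say that a linear form $\ell$ **supports $\mu$ at $y$** if $\ell\le\mu$ and $\ell(y)=\mu(y)$.

**Proposition 6.** If $\ell$ supports $\mu$ at a flat point $y\ne0$, then $\ell(w)\le a|w|$ for all $w$.

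This implies Theorem 2. Indeed, the first-order expansion of a convex function gives $\mu(y+w)=\max_\ell\ell(y+w)+o(|w|)$, where the maximum is over forms supporting $\mu$ at $y$. The reverse bound $\mu\ge a|\cdot|$ always holds.

*Proof.* If $a=0$, then $\mu\equiv0$. If $F=\delta_a$, then $\mu=a|\cdot|$. Exclude these two cases. By symmetry and scaling, assume that $y$ has nonnegative coordinates and $|y|=1$.

It suffices to prove $\ell(e_i)\le a$ for each $i$. Then $\ell(y)=a$ forces $\ell(e_i)=a$ whenever $y_i>0$. If $y_i=0$, the same bound for the reflected form gives $|\ell(e_i)|\le a$. We treat $i=1$.

Call an edge *open* if its weight is $a$, and *closed* otherwise. A *directed* path uses only the steps $+e_1,\dots,+e_d$. The *level* of a vertex is the sum of its coordinates.

Fix an integer $m\ge3$ and $W\ge M+1$. Let $V_j$ be the set of vertices of level $jm$. *Slab $j$* is the set of edges whose endpoints have levels in $[(j-1)m,jm]$. Different slabs have no edge in common.

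Let $\sigma$ be the path from $0$ to $me_1$ with steps $e_2,e_1,-e_2$, followed by $m-1$ steps $e_1$. It has $m+2$ edges, lies in slab 1, and meets $V_0\cup V_1$ only at its endpoints.

For $z\in V_{j-1}$ and $z'\in V_j$, define
$$c_j(z,z')=\begin{cases}am&\text{if an open directed path joins $z$ to $z'$},\\ 2W|z'-z|&\text{otherwise.}\end{cases}$$
Let $c'_j(z,z')=\min\{c_j(z,z'),a(m+2)\}$ if $z'=z+me_1$ and $z+\sigma$ is open. In all other cases let $c'_j=c_j$. Both costs depend only on slab $j$.

A *route* is a sequence $z_0=0,z_1,\dots,z_n$ with $z_i\in V_i$. For $0\le j\le n$, put
$$X(j,n)=\min_{\text{routes}}\Big[\sum_{i\le j}c'_i(z_{i-1},z_i)+\sum_{i>j}c_i(z_{i-1},z_i)-\ell(z_n)\Big],\qquad\varphi(j,n)=\mathbb EX(j,n).$$
Since $|\ell(w)|\le M|w|$, the minimum is attained and $|X(j,n)|\le3Wmn$.

**Step 1: $\limsup_n\varphi(0,n)/n\le0$.** Take $y_n\in V_n$ with $y_n=mny+O(1)$, and let $\pi$ be a $T_W$-geodesic from $0$ to $y_n$. In this step, $o(n)$ is meant in probability.

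Since $a\le\mu_W(y)\le\mu(y)=a$, we have $T_W(\pi)=amn+o(n)$. Thus $\pi$ has $mn+o(n)$ edges. For each fixed $\eta>0$, only $o(n)$ of them have weight above $a+\eta$.

For $\epsilon>0$, the probability that some path from $0$ with at most $2mn$ edges has at least $\epsilon n$ weights in $(a,a+\eta]$ is at most
$$\sum_{l\le2mn}(4d)^l\,F((a,a+\eta])^{\epsilon n}.$$
This tends to $0$ if $\eta$ is small enough. Hence $\pi$ has $o(n)$ closed edges. In particular $F(\{a\})>0$, so $0<F(\{a\})<1$.

Let $z_i$ be the first vertex of $\pi$ in $V_i$. The piece from $z_{i-1}$ to $z_i$ has $m+s_i$ edges, where $s_i\geq0$ and $\sum_is_i=o(n)$. Also $|z_n-y_n|=o(n)$. All but $o(n)$ pieces are open and directed, and cost $am$. Every other piece costs at most $2W(m+s_i)$. Therefore
$$X(0,n)\le amn-\ell(mny)+o(n)=o(n).$$
The deterministic bound on $X(0,n)$ allows us to take expectations.

**Step 2: a recursion.** Put $g=a(m+2)-m\ell(e_1)$. We claim that there is $\kappa\in(0,1)$, **independent of $W$**, such that for $0\le j<n$,
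$$\varphi(j+1,n)\le(1-\kappa)\varphi(j,n)+\kappa\big(\varphi(j,n-1)+g\big).\tag{4}$$

Write $X=X(j,n)$ and $X'=X(j+1,n)$, so that $X'\le X$. Define $Y$ like $X$, except that routes must satisfy $z_{j+1}=z_j+me_1$, and this step is always charged $a(m+2)$. Deleting slab $j+1$ and translating the later slabs by $-me_1$ preserves the law of the environment. Hence
$$\mathbb EY=\varphi(j,n-1)+g.$$
Let $\zeta$ be the point $z_j$ of a route attaining $Y$, chosen by a fixed rule. Both $Y$ and $\zeta$ are determined by the edges outside slab $j+1$.

Let $E$ be the event that $\zeta+\sigma$ is open and all other edges of slab $j+1$ touching it are closed. Given the edges outside this slab, $E$ has a constant probability $\kappa\in(0,1)$, depending only on $d$, $m$ and $F(\{a\})$. Let $\omega^\circ$ be the open/closed configuration obtained by forcing these edges into the states required by $E$.

In $\omega^\circ$, the path $\zeta+\sigma$ is an entire open component of the slab, and it contains no directed crossing of the slab. So every directed crossing that is open in $\omega^\circ$ was already open in $\omega$. This gives $X(\omega^\circ)\ge X(\omega)$. On the other hand, $X'(\omega^\circ)\le Y$. Therefore
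$$\mathbb E[X-X']\ge\mathbb E[(X-X')\mathbf 1_E]=\kappa\,\mathbb E[X(\omega^\circ)-X'(\omega^\circ)]\ge\kappa\,\mathbb E[X-Y],$$
which is (4).

Iterating (4) gives $\varphi(n,n)\le\mathbb E\varphi(0,n-S)+\kappa gn$, where $S$ is binomial with parameters $n$ and $\kappa$. By Step 1,
$$\limsup_n\varphi(n,n)/n\le\kappa g.\tag{5}$$

**Step 3: a lower bound.** Each case in the definition of $c_i'$ satisfies
$$c'_i(z,z')\ge t_W(z,z')+W(|z'-z|-m).$$
Consequently,
$$X(n,n)\ge\inf_{z\in V_n}\big[t_W(0,z)-\ell(z)+W(|z|-mn)\big].$$
Let $\epsilon_W=\max_{|w|=1}(\mu-\mu_W)(w)\le M$, and fix $\eta\in(0,1)$. By (2) with $h=0$, almost surely $t_W(0,z)-\ell(z)\ge-(\epsilon_W+\eta)|z|$ for all large $|z|$. Since $|z|\ge mn$ on $V_n$ and $W\ge\epsilon_W+\eta$, we get $X(n,n)\ge-(\epsilon_W+\eta)mn$ for large $n$.

Fatou's lemma and (5) now give $\kappa g\ge-m\epsilon_W$. Letting $W\to\infty$ and using (F3), we obtain $g\ge0$. That is, $\ell(e_1)\le a(1+2/m)$. Let $m\to\infty$. ∎

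## 4. Planting a pattern

The **excess** of a path $\pi$ from $y$ to $z$ is
$$\operatorname{ex}(\pi)=T_W(\pi)-a|y-z|\ \ge\ \sum_{e\in\pi}(\omega_e\wedge W-a)\ \ge\ 0.$$
By the triangle inequality, it is at least the excess of any subpath.

Fix a target $x$. In this section, optimal paths go from $0$ to $x$. Given $\delta\in(0,1)$, call a ball $B=B(\xi,L)$ **slow** if $0,x\notin B$ and some optimal path has a subpath with both endpoints in $B$ and excess at least $\delta L$.

**Lemma 7.** Assume $a<b$ and fix $\delta\in(0,1)$. For every large $L$, there are $h\in(0,1]$, $\kappa>0$ and $W_1<\infty$ such that, for all $W\ge W_1$, all $x$, and all balls $B$ of radius $L$,
$$\mathbb P(\text{every optimal path crosses the pattern inside }B)\ge\kappa\,\mathbb P(B\text{ is slow}).$$

*Proof.* An edge of $B$ is an edge with both endpoints in $B$. Write $\partial B=\{z:|z-\xi|=L\}$, and put
$$\theta=\tfrac1{10}\min(1,b-a),\qquad h=\frac{\theta}{\lambda\,\#B},\qquad\eta=\frac{\theta}{d\,\#B}.$$
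With these choices, each of the following is at most $\theta$:

- the change in $hN(\pi)$ caused by changing weights in $B$;
- the penalty $hN(\pi)$ of a path inside $B$;
- the error $h\lambda$ in (1);
- the change in $T_W(\pi)$ caused by moving each weight in $B$ by at most $\eta$.

We construct a finite family of *plans*. These are events of positive probability depending on the weights in $B$. Up to translation, the family does not depend on $\xi$, $x$ or $W$. We prove the following statement.

> If $B$ is slow in $\omega$, there is a plan such that, in every $\omega^*$ that satisfies the plan and agrees with $\omega$ outside $B$, every optimal path crosses the pattern inside $B$.

The lemma follows by conditioning on the weights outside $B$, with $\kappa$ the smallest probability of a plan. Stars on $H,T,\rho,\operatorname{ex}$ will refer to $\omega^*$.

Suppose $B$ is slow, as witnessed by an optimal path $\gamma$. Its first and last vertices $y_0,z_0$ in $B$ are distinct points of $\partial B$, and
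$$H(\gamma[0,y_0])+a|y_0-z_0|+H(\gamma[z_0,x])\le\rho(0,x)-\delta L.\tag{6}$$

Call a path *monotone* if its length is the distance between its endpoints. Any two points of an $\ell^1$ ball are joined inside it by a monotone path with at most $2d$ straight segments. To obtain one, first make the coordinate changes that approach the center, and then those that move away.

### Case 1: $b=\infty$

**Tracks.** For distinct $y,z\in\partial B$, we construct a subgraph $\Sigma$ of $B$, called a track. It consists of a translate of $\Lambda$ and two vertex-disjoint paths, called arms. The arms join $\{y,z\}$ to the two endpoints of the pattern and meet the translate only there. The track meets $\partial B$ only at $y,z$. The arms have total length at most $|y-z|+K_1$, with $K_1$ independent of $L$.

Choose an integer $s$ such that $[-s,s]^d$ contains a translate of $\Lambda$ with at least two spare layers on every side. Put $m=ds+1$.

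Two distinct vertices on a sphere of radius at least 2 about $\xi$ can be assigned distinct inward neighbors. Indeed, a vertex off the axes through $\xi$ has at least two inward neighbors, and distinct vertices on these axes have different ones. So there are disjoint inward paths of length $m$ from $y,z$ to some points $y',z'$. Join $y'$ to $z'$ by a monotone path in $B(\xi,L-m)$. This gives a path $\Gamma$ from $y$ to $z$ of length at most $|y-z|+4m$.

The cube $Q=y'+[-s,s]^d$ lies in $B\setminus\partial B$. Place $\Lambda$ in $Q$ with two spare layers, keeping the names $\Lambda,u,v$ for the translates. The graph $Q\setminus\Lambda$ is 2-connected. Indeed, it is a union of $2d$ slabs, each 2-connected, and perpendicular slabs share at least two vertices.

The first and last vertices of $\Gamma$ in $Q$ are distinct vertices of $Q\setminus\Lambda$. So are $u+\alpha$ and $v+\beta$, for any outer normals $\alpha$ at $u$ and $\beta$ at $v$. By Menger's theorem, two disjoint paths in $Q\setminus\Lambda$ join the first pair to the second. Together with the initial and final parts of $\Gamma$ and the two edges to $u,v$, they form the arms. We may take $K_1=4m+\#Q$.

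**Plans.** Choose $K_0$ so that the following event $A'$ has positive probability: $A$ occurs and $\Lambda$ contains a path from $u$ to $v$ of time at most $K_0$. Put $K=aK_1+K_0+1$ and $W_1=2aL+K+3$. The plan for $(y,z)$ requires:

- the event $A'$ on the translate of $\Lambda$;
- weights at most $a+\eta$ on the arms;
- weights at least $W_1$ on all other edges of $B$.

Under this plan, $\Sigma$ contains a path from $y$ to $z$ of time at most $a|y-z|+K$.

**Choice of plan.** Let $D(y)$ be the infimum of $H$ over paths from $0$ to $y$ using no edge of $B$. Define $D'(z)$ similarly for paths from $z$ to $x$. Choose distinct $y,z\in\partial B$ minimizing
$$G(y,z)=D(y)+a|y-z|+D'(z).$$
By (1) and (6), under the corresponding plan,
$$\rho^*(0,x)\le G(y,z)+K+1\le\rho(0,x)-\delta L+K+1.$$
A path from $0$ to $x$ using no edge of $B$ has $H^*\ge\rho(0,x)-\theta$. So for large $L$, every optimal path $\gamma^*$ in $\omega^*$ uses an edge of $B$. Its first and last vertices $p,q$ in $B$ are therefore distinct, and
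$$H^*(\gamma^*)\ge D(p)+D'(q)+T_W^*(\gamma^*[p,q])-2\theta\ge G(y,z)-2aL+T_W^*(\gamma^*[p,q])-1.$$
Thus $T_W^*(\gamma^*[p,q])<W_1\le W$, and every edge of $B$ used by $\gamma^*$ belongs to $\Sigma$.

A maximal run of such edges has distinct endpoints on $\partial B$. It therefore joins $y$ and $z$ inside $\Sigma$, and crosses the pattern.

### Case 2: $b<\infty$

Take $W_1=b$, so that truncation has no effect. Let $\alpha\ne\beta$ be outer normals at $u,v$. Fix an integer $k\ge1+3b\Delta/(b-a)$, and put $r=2k+\Delta$.

Below, constants $C$ depend only on $d,a,b,\delta$ and the pattern. We choose an integer $R$ large in terms of these constants, and then $L$ large in terms of $R$.

**Endpoints.** Let $\omega^b$ be $\omega$ with every weight in $B$ raised to $b$, and let $\rho^b$ be its penalized time. Then $\rho^b(0,x)\ge\rho(0,x)-\theta$. Put
$$D(y)=\rho^b(0,y),\qquad D'(z)=\rho^b(z,x),\qquad G(y,z)=D(y)+(a+\delta/8)|y-z|+D'(z).$$
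By (1), moving either argument by one lattice step changes $G$ by at most $C$.

Choose $(y,z)$ minimizing $G$ over pairs in $B^-=B(\xi,L-R)$. By (6) and $|y_0-z_0|\le2L$,
$$G(y,z)\le G(y_0,z_0)+CR\le\rho^b(0,x)-\delta L/2\tag{7}$$
for large $L$. By (1), $\rho^b(0,x)\le G(y,z)+(b+1)|y-z|+1$. Hence $|y-z|\ge L/C$.

Join $y$ to $z$ by a monotone path $\Gamma$ in $B^-$ with at most $2d$ segments. Some vertex $w$ of $\Gamma$ is both preceded and followed by $S\ge L/C$ steps in a single direction $e$.

**The track.** After interchanging $(u,\alpha)$ and $(v,\beta)$ if necessary, we may assume $\alpha\ne e$ and $\beta\ne-e$. This is possible because $\alpha\ne\beta$. Then no two of $e,-\alpha,\beta$ are opposite.

The first arm follows $\Gamma$ from $y$ to $w$ and then makes $k$ steps $-\alpha$. Translate $\Lambda$ so that this arm ends at $u$, again keeping the names $\Lambda,u,v$. The second arm starts at $v$, makes $k$ steps $\beta$, and then copies the steps of $\Gamma[w,z]$.

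Let $\Sigma$ be the graph formed by the two arms and $\Lambda$. It lies within distance $r$ of $\Gamma$, and its second arm ends within distance $r$ of $z$. Give arm edges *nominal cost* $a$ and edges of $\Lambda$ nominal cost $b$.

> **No shortcuts.** If a path $\sigma$ with $l\ge1$ edges joins $p,q\in\Sigma$ and uses no edge of $\Sigma$, then $\Sigma$ contains a path from $p$ to $q$ of nominal cost at most $bl-(b-a)$.

To prove this, give index $0$ to the vertices of $\Lambda$. Give index $-j$ to the vertex $j$ steps from $u$ along the first arm, and index $j$ to the vertex $j$ steps from $v$ along the second. Let $s$ be the absolute difference of the indices of $p$ and $q$.

Collapsing $\Lambda$ to a point gives the walk obtained from $\Gamma$ by inserting $2k$ steps at $w$. Every stretch of at most $S$ steps of this walk is monotone. Every stretch of $s$ steps has displacement at least $s-4k$. There are three cases.

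- Suppose $s\ge k$. Then $|p-q|\ge s-2\Delta-4k\mathbf 1_{\{s>S\}}$, and $\Sigma$ contains a path from $p$ to $q$ of nominal cost at most $as+b\Delta$. By the choice of $k$, and for large $S$, this is at most $b|p-q|-(b-a)$.
- Suppose $1\le s<k$. Then $\Sigma$ contains a monotone path from $p$ to $q$ with $s$ arm edges. If $p,q$ are on the same arm, this follows from $k\le S$. Otherwise it follows from the identities
$$|u+j\alpha-q'|=j+|u-q'|\quad(q'\in\Lambda),\qquad|u+j\alpha-v-j'\beta|=j+j'+|u-v|$$
for $j,j'\geq0$, and the analogue of the first identity at $v$. This path has nominal cost $b|p-q|-(b-a)s$.
- Suppose $s=0$. Then $p,q\in\Lambda$, and $l\ge|p-q|+2$ because monotone paths between them stay in $\Lambda$. Use one of these monotone paths.

This proves the claim. The first two cases also show that vertices with different indices are distinct. So the arms are disjoint paths, meeting $\Lambda$ only at $u$ and $v$.

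**The plan.** Require the event $A$ on $\Lambda$, weights in $[a,a+\eta]$ on the arms, and weights in $[b-\eta,b]$ on all other edges of $B$. Call these last edges *heavy*. There are finitely many such plans.

Since $\omega^*\le\omega^b$, following the track gives
$$\rho^*(0,x)\le D(y)+a|y-z|+D'(z)+C=G(y,z)-\tfrac\delta8|y-z|+C.\tag{8}$$
A path from $0$ to $x$ avoiding $\Sigma$ has $H^*\ge\rho^b(0,x)-2\theta$. By (7) and (8), every optimal path $\gamma^*$ in $\omega^*$ therefore meets $\Sigma$.

Let $p,q$ be its first and last vertices in $\Sigma$, and put $\pi=\gamma^*[p,q]$. Then
$$\rho^*(0,x)\ge D(p)+T^*(\pi)+D'(q)-4\theta=G(p,q)-\tfrac\delta8|p-q|+\operatorname{ex}^*(\pi)-4\theta.$$
Both $p$ and $q$ are within distance $r$ of $\Gamma\subset B^-$. Hence $G(p,q)\ge G(y,z)-C$ and $|p-q|\le|y-z|+2r$. Comparing with (8) gives
$$\operatorname{ex}^*(\pi)\le C,\qquad|p-q|\ge|y-z|-C.\tag{9}$$

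If the indices of $p,q$ did not have strictly opposite signs, we would have $|p-q|\le|y-z|-S+k+2\Delta$. For large $L$ this contradicts (9). So $p$ and $q$ lie on different arms.

Each heavy edge contributes at least $(b-a)/2$ to the excess. To leave $B$, the path $\pi$ would need at least $R-r$ heavy edges. We choose $R$ so large that (9) forbids this. Thus $\pi$ stays in $B$.

Suppose $\pi$ uses a heavy edge. It then has a subpath of heavy edges joining two vertices of $\Sigma$. Replace this subpath using the no-shortcut property, and apply (1) twice. This yields
$$\rho^*(0,x)\le H^*(\gamma^*)-(b-a)+5\theta<H^*(\gamma^*),$$
a contradiction. Hence $\pi$ joins the two arms inside $\Sigma$, and crosses the pattern. ∎

## 5. Proof of Theorem 1

### 5.1. The penalty raises the time constant

**Claim.** If $|x|=1$ and $\mu(x)>a$, then $\nu_{W,h}(x)>\mu(x)$ for some $W<\infty$ and $h\in(0,1]$.

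*Proof.* The hypothesis implies that $\mu$ is a norm and $a<b$. Let $\ell$ support $\mu$ at $x$. Since $\ell(x)>a|x|$, Proposition 6 shows that $\ell$ supports $\mu$ at no nonzero flat point. By compactness, there is $\delta\in(0,1)$ with
$$\max\{\mu(w)-a|w|,\ \mu(w)-\ell(w)\}\ge2\delta|w|\qquad\text{for all }w.\tag{10}$$

Put $\epsilon=\delta/(4M+8)$. Choose $W_0$ such that $\mu_{W_0}$ is a norm and $\mu_{W_0}\ge\mu-\epsilon|\cdot|/2$. Choose $L$ large enough for Lemma 7, and for Lemma 5(1) with truncation $W_0$, zero penalty and tolerance $\epsilon/2$. Take $h,\kappa,W_1$ from Lemma 7.

Let $W\ge\max(W_0,W_1)$, and suppose that $\nu_{W,h}(x)\le\mu(x)$. Let $\gamma$ be an optimal path from $0$ to $x_n=\lfloor nx\rfloor$, chosen by a fixed rule. Let $z_0,\dots,z_k$ be its skeleton and $\gamma_i=\gamma[z_{i-1},z_i]$.

With probability tending to 1, two things hold. First, by (2),
$$T_W(\gamma)-\ell(x_n)\le\delta n/8.\tag{11}$$
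Second, by Lemma 5 and $T_W\geq T_{W_0}$, all but $\epsilon k$ pieces satisfy $T_W(\gamma_i)\ge\mu(w_i)-\epsilon L$. Call these pieces regular.

By (10), a regular piece satisfies
$$\operatorname{ex}(\gamma_i)\ge\delta L\qquad\text{or}\qquad T_W(\gamma_i)-\ell(w_i)\ge\delta L.$$
Moreover, $T_W(\gamma_i)-\ell(w_i)$ is at least $-\epsilon L$ for regular pieces and at least $-ML$ for all pieces. If fewer than $k/2$ pieces had excess at least $\delta L$, we would obtain
$$T_W(\gamma)-\ell(x_n)\ge\big[(\tfrac12-\epsilon)\delta-\epsilon-\epsilon M\big]kL-ML\ge\delta kL/4-ML.$$
Since $kL\ge|x_n|-L$, this contradicts (11) for large $n$.

The balls $B(z_i,L)$, $i<k$, are distinct. None contains $x_n$, and at most two contain $0$. So at least $k/2-2$ of them are slow. For large $n$, the expected number of slow balls is therefore at least $n/(4L)$.

Sum Lemma 7 over all centers. Each translate of $\Lambda$ lies in at most $\#B$ balls, so
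$$\mathbb EN(\gamma)\ge\frac{\kappa n}{4L\,\#B}.$$
Since $\rho(0,x_n)\ge t_W(0,x_n)+hN(\gamma)$, it follows that
$$\mu(x)\ge\nu_{W,h}(x)\ge\mu_W(x)+\frac{h\kappa}{4L\,\#B}.$$
The last term does not depend on $W$. By (F3), this is impossible for large $W$. ∎

### 5.2. An upper tail bound without moments

The time $t(0,x)$ need not have an exponential upper tail. We use the following substitute, whose proof adapts the renormalization of [GM].

**Lemma 8.** Suppose $\mu$ is a norm, and let $\epsilon>0$. With probability at least $1-Ce^{-c|x|}$, every finite-time path from $0$ to $x$ contains vertices $p,q$ with
$$|p|\le\epsilon|x|,\qquad|q-x|\le\epsilon|x|,\qquad t(p,q)\le\mu(x)+\epsilon|x|.$$

*Proof.* We may assume that $|x|$ is large and that the first coordinate of $x$ is largest in absolute value. Put $f_1=x/|x|$ and $f_j=\|f_1\|_\infty e_j$ for $j\ge2$. Then $\mu(f_j)\le\mu(f_1)$. The linear map $\Phi(i)=L\sum_ji_jf_j$ satisfies $c_dL|i|\le|\Phi(i)|\le L|i|$. For $i\in\mathbb Z^d$, put $s_i=\lfloor\Phi(i)\rfloor$. Fix a small $\eta>0$.

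Call a vertex *live* if a finite-time path from it reaches distance $L$. Let $\hat s_i$ be the live vertex closest to $s_i$, with lexicographic tie-breaking.

Call $i$ *sound* if $|\hat s_i-s_i|\le L$ and every live vertex of $B(s_i,dL)$ is joined to $\hat s_i$ inside $B(s_i,JL)$ in time at most $K_L$. Call a nearest-neighbor pair $\{i,j\}$ *good* if both sites are sound and $\hat s_i,\hat s_j$ are joined inside $B(s_i,JL)\cup B(s_j,JL)$ in time at most $L(\mu(f_1)+\eta)$.

We claim that $J$, independent of $L$, and $K_L<\infty$ can be chosen so that a pair is good with probability tending to 1 as $L\to\infty$, uniformly in $x$. Each of the following holds with probability tending to 1.

- By (F2), all live vertices of $B(s_i,dL)$ lie in $\mathcal C$, and $\hat s_i=s_i^*\in B(s_i,L)$.
- By (F2), for large $J$, any two vertices of $\mathcal C\cap B(s_i,dL)$ are joined by a finite-time path in $B(s_i,JL)$.
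- For suitable $K_L$, the sum of all finite weights in $B(s_i,JL)$ is at most $K_L$.
- By (F1), $t(s_i^*,s_j^*)<L(\mu(f_1)+\eta)$.
- For large $J$, no path from $B(s_i,L)$ of time at most $L(M+\eta)$ leaves $B(s_i,JL)$. This follows from (3) for a fixed truncation whose time constant is a norm.

This proves the claim. The good pairs form a bond process whose range of dependence is bounded independently of $L$ and $x$. By [LSS], we can fix $L$ so that it dominates an independent bond percolation satisfying (F4).

Put $n=|x|/L$, and let $i_x$ be an integer multiple of $e_1$ nearest to $ne_1$. View a path $\pi$ from $0$ to $x$ as a continuous curve. The sites $i$ whose closed cells $\Phi(i+[-\frac12,\frac12]^d)$ meet this curve form a nearest-neighbor connected set containing $0$ and $i_x$.

By (F4) and a union bound, outside an event of probability $Ce^{-cn}$, every such set contains sites $i,j$ of the infinite cluster with $|i|\le\eta n$ and $|j-i_x|\le\eta n$. Moreover, these sites are joined by a chain of at most $(1+\eta)|i-j|$ good pairs.

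Choose vertices $p\in\pi\cap B(s_i,dL)$ and $q\in\pi\cap B(s_j,dL)$. If $T(\pi)<\infty$, both are live. Hence
$$t(p,q)\le2K_L+(1+\eta)\big((1+2\eta)n+1\big)L\big(\mu(f_1)+\eta\big).$$
For small $\eta$ and large $|x|$, all three required bounds follow. ∎

### 5.3. Conclusion

We may assume that the compact set $\{x:|x|=1,\ \mu(x)\ge a+\varepsilon\}$ is nonempty. The function $\nu_{W,h}(x)$ is continuous in $x$ and nondecreasing in $W$ and $h$. By Section 5.1 and compactness, there are $W$, $h\le1$ and $g>0$ such that $\nu=\nu_{W,h}$ is a norm and
$$\nu(x)\ge\mu(x)+g|x|\qquad\text{whenever }\mu(x)\ge(a+\varepsilon)|x|.$$

Fix such an $x\in\mathbb Z^d$, and take $\epsilon\le g/4$ small, independently of $x$. By Lemma 5(2) and a union bound, outside an event of probability $Ce^{-c|x|}$,
$$\rho(p,q)\ge\mu(x)+3g|x|/4\qquad\text{for all }p\in B(0,\epsilon|x|),\ q\in B(x,\epsilon|x|).$$
Assume that this and the conclusion of Lemma 8 hold.

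Given a finite-time path $\pi$ from $0$ to $x$, let $\pi'$ be its subpath between the vertices $p,q$ supplied by Lemma 8. Replacing $\pi'$ by other paths between $p$ and $q$ shows that $T(\pi)-t(0,x)\ge T(\pi')-t(p,q)$. Therefore
$$T(\pi)-t(0,x)+N(\pi)\ \ge\ H(\pi')-t(p,q)\ \ge\ g|x|/2.$$
Theorem 1 follows on taking $c\le g/4$. ∎

## 6. Sharpness and consequences

Write $x_n=\lfloor nx\rfloor$. By (F1) and (F2), for each $\epsilon>0$,
$$\mathbb P\big(n\mu(x)+\epsilon n<t(0,x_n)<\infty\big)\to0.\tag{12}$$
By the Harris inequality, $\mathbb P(t(0,x_n)<\infty)\ge\mathbb P(0\in\mathcal C)^2>0$.

The next statement shows that Theorem 1 fails in every flat direction. It excludes only laws carried by $\{0,\infty\}$, for which every finite-time path is a geodesic.

**Proposition 9.** Suppose $F((0,\infty))>0$ and $x\ne0$ is flat. There is a valid pattern such that, for every $c>0$,
$$\mathbb P\big(\exists\,\pi:0\to x_n\text{ with }T(\pi)\le t(0,x_n)+1<\infty\text{ and }N(\pi)\ge cn\big)\to0.$$

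*Proof.* By (12), such paths have $T(\pi)\le a|x_n|+o(n)$ in probability.

If $a=0$, take a single edge with weight in $[\eta,\infty)$, where $\eta>0$ and $F([\eta,\infty))>0$. Then $N(\pi)\le T(\pi)/\eta=o(n)$.

If $a>0$, assume by symmetry that $x$ has nonnegative coordinates. The path then has $o(n)$ steps in negative coordinate directions. Take the unit square with $u=e_1$, $v=e_2$ and all four weights finite. Every crossing, in either direction, uses a negative step. Each step belongs to at most two translates of the square. ∎

### Proof of Theorem 3

The deduction of strict inequality from a pattern theorem follows [J2, Section 3]. Couple the environments $\omega,\tilde\omega$ by independent copies of $(\tau,\tilde\tau)$.

**Weak inequality.** Let $\pi_n$ be the first path from $0$ to $x_n$, in a fixed enumeration, with $T(\pi_n)\le t(0,x_n)+1$. The event $E_n=\{T(\pi_n)\le n\mu(x)+\epsilon n\}$ has probability bounded away from zero for large $n$. On this event,
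$$\mathbb E[\tilde t_W(0,x_n)\mid\omega]\le T(\pi_n).$$
Since $\tilde t_W(0,x_n)/n\to\tilde\mu_W(x)$ in $L^1$, averaging over $E_n$ gives $\tilde\mu_W(x)\le\mu(x)+\epsilon$. By (F3), $\tilde\mu\le\mu$.

**Strict inequality when $\mu(x)>a|x|$.** Let $t_\Lambda$ be the minimal time from $u$ to $v$ inside $\Lambda$. We find a valid pattern and $g>0$ such that
$$\mathbb E[\tilde t_\Lambda\mid\omega]\le t_\Lambda-g\quad\text{on }A.\tag{13}$$

*Case (i): $\mathbb P(\mathbb E[\tilde\tau\mid\tau]<\tau<\infty)>0$.* There are $g>0$ and a set of finite values, of positive $F$-measure, on which $\mathbb E[\tilde\tau\mid\tau]\le\tau-g$. Take a single edge with weight in this set.

*Case (ii): case (i) fails, but $\mathbb P(\tilde\tau\ne\tau,\ \tau<\infty)>0$.* Now $\mathbb E[\tilde\tau\mid\tau]=\tau$ on $\{\tau<\infty\}$. So there are $\eta,q>0$ and a set $I\subset[0,\infty)$, with $F(I)>0$ and diameter at most $\eta/2$, such that on $\{\tau\in I\}$,
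$$\mathbb P(\tilde\tau\le\tau-\eta\mid\tau)\ge q,\qquad\mathbb P(\tilde\tau\ge\tau\mid\tau)\ge q.$$
Take a unit square with $u,v$ opposite and all weights in $I$. Its two paths from $u$ to $v$ have times $S_1\le S_2\le S_1+\eta$. With conditional probability at least $q^4$, we have $\tilde S_2\le\tilde S_1-\eta$. Since $\tilde t_\Lambda=\tilde S_1-(\tilde S_1-\tilde S_2)^+$, (13) holds with $g=q^4\eta$.

*Case (iii): $\tilde\tau=\tau$ almost surely on $\{\tau<\infty\}$.* Since $\tilde F\ne F$, there is $K<\infty$ with $q=\mathbb P(\tilde\tau\le K\mid\tau=\infty)>0$. Since $\mu\not\equiv0$, we have $F([\eta,\infty))>0$ for some $\eta>0$.

Take the ladder $\Lambda=\{0,1\}\times\{0,\dots,k\}\times\{0\}^{d-2}$, with $u=0$, $v=e_1$ and $2k\eta\ge K+1$. Require all rungs except the top one to have infinite weight, and all other weights to lie in $[\eta,\infty)$. In $\tilde\omega$, use the bottom rung if its weight is at most $K$, and otherwise go around the top. This gives (13) with $g=q$.

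In each case, $\pi_n$ crosses the pattern in at least $N(\pi_n)/\lambda^2$ disjoint translates of $\Lambda$. Reroute it in these translates, optimally for $\tilde\omega$. On $E_n$ this gives
$$\mathbb E[\tilde t_W(0,x_n)\mid\omega]\le T(\pi_n)-gN(\pi_n)/\lambda^2.$$
By Theorem 1, there is $c>0$ with $\mathbb P(N(\pi_n)\ge cn\mid E_n)\to1$. Averaging as before, and letting $\epsilon\to0$ and $W\to\infty$, gives $\tilde\mu(x)\le\mu(x)-gc/\lambda^2$.

**The equivalence.** We have $\tilde a|x|\le\tilde\mu(x)\le\mu(x)$, so equality holds if $\mu(x)=\tilde a|x|$.

Suppose $\mu(x)>\tilde a|x|$, and let $F'=(F+\tilde F)/2$, with time constant $\mu'$. Mixing couplings gives $\tilde F\preceq F'\preceq F$. Since $\tilde a\le\mathbb E[\tilde\tau\mid\tau]\le\tau$, the minimum of the support of $F'$ is $\tilde a$.

If $\mu'(x)<\mu(x)$, the weak inequality finishes the proof. Otherwise $\mu'(x)=\mu(x)>\tilde a|x|$, so $x$ is not flat for $F'$. The strict inequality just proved gives $\tilde\mu(x)<\mu'(x)=\mu(x)$. ∎

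### Proof of Corollary 4

We first check that $\mu(e_1)>a$ whenever $F(\{0\})<p_c$ and $F\ne\delta_a$. For $a=0$ this is (F1).

For $a>0$, choose $\eta>0$ with $q=F([a,a+\eta])<1$. A path from $0$ to $ne_1$ of time at most $(a+\epsilon)n$ has at most $n+\epsilon n/a$ steps. At most $\epsilon n/a$ of them differ from $+e_1$, and at most $\epsilon n/\eta$ have weight above $a+\eta$. By a union bound, such a path exists with probability at most
$$e^{r(\epsilon)n+o(n)}q^{(1-\epsilon/\eta)n},\qquad\text{where }r(\epsilon)\to0\text{ as }\epsilon\to0.$$
For small $\epsilon$ this tends to zero. By (12) and the Harris bound, $\mu(e_1)>a$.

Part 1 now follows from Theorem 3, since $\tilde a\le a$. In the remaining case $F=\delta_a$, we have $\tilde a<a=\mu(e_1)$. The statement about chemical distance concerns the laws $p\delta_1+(1-p)\delta_\infty$.

For part 2, we first find a flat unit vector. If $F(\{a\})>\vec p_c$, then with positive probability there is an infinite directed path of minimal edges from $0$. By (2), any limiting direction $y$ of this path, with $|y|=1$, satisfies $\mu_W(y)=a$ for all integers $W>a$. So $y$ is flat, by (F3). If $F(\{a\})=\vec p_c$, apply this to $(1-s)F+s\delta_a$ and let $s\to0$, using (F3) and compactness.

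Suppose the limit shape is a polytope. At a flat point $y\neq0$, the function $w\mapsto\mu(y+w)-a|y+w|$ is then positively homogeneous near $0$. By Theorem 2 it vanishes near $0$. The flat unit vectors thus form a nonempty open and closed subset of the connected unit sphere. This contradicts $\mu(e_1)>a$. ∎
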